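# Sharp thresholds for the inducibility of random Cayley graphs with deleted vertices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Logarithms are natural. An *embedding* $H\to\Gamma$ is an injection preserving adjacency and non-adjacency. Let $\operatorname{emb}(H,\Gamma)$ count embeddings, and let $\operatorname{emb}(H,n)$ be its maximum over $n$-vertex graphs $\Gamma$. Graphs attaining the maximum are *extremal*. If $H$ has $k$ vertices, put $\operatorname{emb}(H)=\lim_n\operatorname{emb}(H,n)/n^k$. The inducibility of $H$, introduced by Pippenger and Golumbic [PG], equals $k!\operatorname{emb}(H)/|\operatorname{Aut}H|$.

A *blow-up* of $F$ has nonempty parts $W_v$, $v\in V(F)$. Two parts are completely joined if their indices are adjacent, and have no edges between them otherwise. The graphs inside the parts are arbitrary. The blow-up is *balanced* if the part sizes differ by at most one. A *balanced iterated blow-up* of $F$ is a graph with fewer than $|V(F)|$ vertices, or a balanced blow-up whose parts induce balanced iterated blow-ups.

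Let $G$ be a group of order $N$. A *colour* is a set $\{g,g^{-1}\}$ with $g\ne1$, and the colour of a pair $\{x,y\}$ is $\{x^{-1}y,y^{-1}x\}$. Choose each colour independently with probability $p$, and let $\Lambda$ be the union of the chosen colours. The random Cayley graph $F$ joins $x,y$ when $x^{-1}y\in\Lambda$. Throughout,
$$A=\operatorname{Aut}F,\qquad H=F-D,\qquad d=|D|,\qquad k=N-d.$$
"Whp" means with probability tending to 1 as $N\to\infty$, uniformly in $G$ and $p$.

### Previous results

Fox, Huang and Lee (see [FSW]) proved that for almost every graph, the extremal graphs are its balanced iterated blow-ups. Yuster [Y] independently proved this for $n\le 2^{\sqrt k}$. For Cayley graphs, Fox, Sauermann and Wei proved the following.

> **Theorem [FSW].** Let $G$ be abelian and $\min(p,1-p)\ge10^6(\log N)^{6/5}N^{-1/5}$. Whp, whenever $d\le\frac14\log N$, every extremal graph for $H$ is a balanced iterated blow-up of $F$, and $\operatorname{emb}(H)=|A|/(N^k-N)$.

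They noted that this fails for $d=\lceil\log N\rceil+1$. The later work that I know of, such as that of Lidický, Mattes and Pfender on $C_5$ and of Cairncross, Mizgerd and Mubayi on rainbow graphs, concerns other graphs. I know of no subsequent improvement of the theorem above, although I could not search the literature.

### New results

**Theorem 1.** There is an absolute constant $C_0$ with the following property. Fix $0<\varepsilon<1$. Let $G$ be any group of order $N$, and suppose
$$\min(p,1-p)\ge\begin{cases}C_0(\log N)/N&\text{if $G$ is abelian},\\ C_0(\log N)/\sqrt N&\text{otherwise}.\end{cases}$$
Whp, $A$ is the group of colour-preserving permutations (for abelian $G$, the maps $x\mapsto\pm x+g$), and the following hold for all $D\subseteq G$.

* **(a)** If $d\,4^d\le(1-\varepsilon)N$, then for every $n$, every $n$-vertex extremal graph for $H$ is a balanced iterated blow-up of $F$.
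* **(b)** If $d\,e^d\le(1-\varepsilon)N$, then every extremal graph for $H$ with at least $N^2$ vertices is a balanced blow-up of $F$, and $\operatorname{emb}(H)=|A|/(N^k-N)$.

**Theorem 2 (sharpness).**

1. In the setting of Theorem 1, whp the following holds for all $D$ with $d\le2\log N$. Suppose that either $D$ is a subgroup and $w=N/d$, or $G$ is abelian and $w=2N$.
   * If $4^d\ge(1+\varepsilon)w$, then the conclusion of (a) fails at $n=2k$.
   * If $e^d\ge(1+\varepsilon)w$, then $\operatorname{emb}(H)>|A|/(N^k-N)$.
2. For $G=\mathbb Z_2^r$ and $p=r/(2N)$, whp the conclusion of (a) fails even for $D=\emptyset$.

This improves [FSW] in three ways.

* **Density.** For abelian groups, the bound $N^{-1/5+o(1)}$ drops to $C_0(\log N)/N$. Over the class of abelian groups, this is optimal up to $C_0$.
* **Deleted vertices.** The constant $1/4$ becomes the optimal $1/\log4\approx0.721$ for the exact structure, and the optimal $1$ for the inducibility formula. In particular, these two thresholds differ. In neither (a) nor (b) can $1-\varepsilon$ be replaced by $1+\varepsilon$, as cyclic groups with a subgroup of order $d$ show.
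* **Groups.** All finite groups are covered. I do not claim that the non-abelian range of $p$ is optimal.

The main new ingredient is a self-improving entropy estimate, Proposition 6. It uses random pinning, an idea I know from work of Montanari and of Raghavendra and Tan. Locating vertices by their adjacencies to a sample comes from Fox, Huang and Lee. The editing and vertex-moving steps in §4 and the sampling in the dense case of Lemma 11 adapt arguments of [FSW]. The sparse case uses ideas from homomorphism testing, due to Blum, Luby and Rubinfeld and to Shpilka and Wigderson.

## 2. A deterministic criterion

Write $F(u,v)\in\{0,1\}$ for adjacency, with $F(u,u)=0$, and similarly for other graphs. A *module* is a vertex set to which each outside vertex is either completely joined or not joined at all. A graph is *prime* if its only module with at least two vertices is the whole vertex set.

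Let $K$ be a positive integer. A vertex-transitive graph $F$ on an $N$-element set $V$ is *$(K,C)$-admissible* if its degree is $\Delta\ge C\log N$ and the following hold.

* **(P1)** For distinct $u,v$, at least $\Delta/K$ vertices outside $\{u,v\}$ are adjacent to $u$ but not to $v$.
* **(P2)** $|A|\le N^K$, and every embedding $F[X]\to F$ agrees with some automorphism on all but at most $K(N-|X|)$ vertices of $X$.
* **(P3)** Every induced subgraph with at least $N-2\log N$ vertices is prime.
* **(P4)** Either $\Delta\ge C\log^2N$, or any three vertices have fewer than $K$ common neighbours.

**Theorem 3.** For every $K$ there is $C$ such that the following holds for $0<\varepsilon<1$ and $N\ge N_0(K,\varepsilon)$. Let $F$ be $(K,C)$-admissible, let $n\ge N$, and put
$$m=\lfloor n/N\rfloor,\qquad\kappa=(1+1/m)^{m+1}\in(e,4].$$
If $d\kappa^d\le(1-\varepsilon)N$, then every $n$-vertex extremal graph for $H=F-D$ is a balanced blow-up of $F$ whose parts induce extremal graphs.

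In §§2–4, $F$ is admissible. Constants in $O(\cdot)$ depend **only on $K$**, the constant $C$ is large in terms of $K$, and $N$ is large.

For a vector $\mathbf n=(n_v)_{v\in V}$, define
$$Q_\phi=\prod_{v\notin\phi(D)}n_v,\qquad P(\mathbf n)=\sum_{\phi\in A}Q_\phi .$$

**Lemma 4.** If $d\le2\log N$, every embedding $H\to F$ extends to a unique automorphism. If $\Gamma$ is a blow-up of $F$ with $|W_v|=n_v$, then
$$\operatorname{emb}(H,\Gamma)=P(\mathbf n)+\sum_v\operatorname{emb}(H,\Gamma[W_v]).$$

*Proof.* Suppose an embedding $f:F[X]\to F$ has more than $N-\Delta/K$ fixed points. If $f(u)=v\ne u$, then (P1) gives a fixed point adjacent to $u$ but not to $v$, which is impossible. So $f$ is the inclusion. This gives uniqueness of the extension and, with (P2), its existence.

Under an embedding $H\to\Gamma$, the preimage of each part is a module. By (P3), the image lies in one part or meets every part at most once. The formula follows. ∎

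To handle all $n\ge N$ at once, put
$$\lambda=\log(1+1/m),\qquad\beta=me^{-\lambda m},\qquad E_j=\beta^je^{\lambda n}.$$
Then $\log2\le\lambda m\le1$, $m+1=\kappa\beta$ and $n/\beta\le4N$. By convexity,
$$a\le\beta e^{\lambda a}\quad\text{for all integers }a\ge0,\tag{1}$$
with equality for $a=m$ and $a=m+1$. Thus, if $\sum n_v=n$,
$$Q_\phi\le E_k\exp\Big(-\lambda\sum_{v\in\phi(D)}n_v\Big).\tag{2}$$
A balanced vector has $\prod_v n_v=E_N$, so each $Q_\phi\ge E_N/(m+1)^d$. Hence, for $d\le2\log N$,
$$\operatorname{emb}(H,n)\ge|A|\kappa^{-d}E_k.\tag{3}$$

## 3. Approximate structure

Fix any graph $\Gamma$ with $n\ge N$ vertices. A *frame* is a family $\mathcal U=(U_v)_{v\in X}$, with $X\subseteq V$, of disjoint subsets of $V(\Gamma)$ satisfying $m/4\le|U_v|\le4m$. Put $U_v=\emptyset$ for $v\notin X$. The vertices of $U_v$ have *label* $v$. A pair of vertices with distinct labels $u,v$ is *wrong* if its adjacency differs from $F(u,v)$. Define
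$$\operatorname{cost}(\mathcal U)=(N-|X|)+\frac{\#\{\text{unlabelled vertices}\}}m+\frac{\#\{\text{wrong pairs}\}}{m^2}.$$
The empty frame has cost at most $3N$.

**Lemma 5.** If two frames $\mathcal U,\mathcal U'$ have total cost $t$, then there is $\phi\in A$ such that all but $O(tm)$ vertices of $\Gamma$ lie in $\bigcup_v(U_v\cap U'_{\phi(v)})$.

*Proof.* Let $\ell,\ell'$ be the two labellings. Let $\Omega$ consist of the vertices that are labelled in both frames and lie in at most $m$ wrong pairs of each. Then $n-|\Omega|\le2tm$. For each $w\in\Omega$,
$$\#\{z\in\Omega:F(\ell w,\ell z)\ne F(\ell'w,\ell'z)\}\le10m,\tag{4}$$
since such a $z$ shares a label with $w$, or forms a wrong pair with $w$, in one of the frames.

In each frame, call a label *thin* if fewer than $m/8$ vertices of $\Omega$ carry it. Call it *bad* if it is thin or has at least $\Delta/(2K)$ thin neighbours in $F$. There are $O(t)$ thin labels. By double counting, there are $O(t)$ bad labels. Let $\Omega'$ consist of the vertices of $\Omega$ with neither label bad. Then $n-|\Omega'|=O(tm)$.

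We claim that
$$U_{\ell w}\cap\Omega=U'_{\ell'w}\cap\Omega\qquad\text{for }w\in\Omega'.\tag{5}$$
Suppose $w'\in\Omega$ has $\ell w'=\ell w$ but $\ell'w'\ne\ell'w$. By (P1), at least $\Delta/(2K)$ non-thin labels of $\mathcal U'$ are adjacent to $\ell'w$ but not to $\ell'w'$. At least $\Delta m/(16K)>20m$ vertices of $\Omega$ carry these labels. Each is counted in (4) for $w$ or for $w'$, a contradiction. The other inclusion is symmetric.

By (5), $\ell w\mapsto\ell'w$ defines an injection $f$ on $\ell(\Omega')$. A non-thin label outside its domain accounts for at least $m/8$ vertices of $\Omega\setminus\Omega'$, so the domain misses $O(t)$ labels. Each pair of labels whose adjacency is changed by $f$ accounts for at least $m^2/64$ wrong pairs, so there are at most $64t$ such pairs. Delete one label from each. This leaves an embedding defined on $N-O(t)$ labels, and (P2) supplies $\phi$. ∎

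**Proposition 6.** Let $Y\subseteq V$ have size $j\ge N-2\log N$. Let $\mathcal F$ be a family of at least $N^{-20}E_j$ embeddings $F[Y]\to\Gamma$. Then there is a frame $(U_v)_{v\in X}$ of cost $O(\log N)$ with $X\subseteq Y$ and $U_v\subseteq\{\theta(v):\theta\in\mathcal F\}$.

*Proof.* Write $\mathsf H$, $\mathsf I$ and $\operatorname{KL}$ for entropy, mutual information and relative entropy. We use the standard inequality
$$\operatorname{KL}(\mu\|\nu)\ge\sum_w\big(\sqrt{\mu(w)}-\sqrt{\nu(w)}\big)^2.\tag{6}$$

**Step 0: identifying vertices.** Let $S=S_s$ contain each vertex of $Y$ independently with probability $s$. Say that $S$ *separates* $u,v$ if some $x\in S\setminus\{u,v\}$ has $F(u,x)\ne F(v,x)$. Say that $S$ *identifies* $v$ if it separates $v$ from every other vertex of $Y$. Let $\omega(s)$ be the maximum over $v\in Y$ of the probability that $v$ is not identified.

Put $\rho=\Delta/(2K)$. By (P1), $\omega(s)\le Ne^{-\rho s}$. We claim that
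$$\tau:=\int_0^1\omega(s)\,ds=O\Big(\frac1{C\log N}\Big).\tag{7}$$
If $\Delta\ge C\log^2N$, this follows from $\tau\le(1+\log N)/\rho$.

Otherwise, couple $S$ so that it contains two independent copies $S',S''$ of $S_{s/2}$. The number $Z$ of neighbours of $v$ in $S'$ satisfies
$$\Pr[Z<K]\le2^K\,\mathbb E2^{-Z}\le2^Ke^{-\rho s/4}.$$
By (P4), any $K$ neighbours of $v$ have at most one common neighbour besides $v$. So if $Z\ge K$, then $S'$ separates $v$ from all but at most $K+1$ other vertices. The set $S''$ fails on each of these with probability at most $e^{-\rho s/2}$. Thus $\omega(s)=O(e^{-\rho s/4})$, which gives (7).

**Step 1: choosing $s$.** Let $\theta=(\theta_v)_{v\in Y}$ be uniform in $\mathcal F$ and independent of $S$. Define
$$M=\min_{\ell:V(\Gamma)\to V}\ \mathbb E\min_{\phi\in A}\#\{v\in Y:\ell(\theta_v)\ne\phi(v)\},$$
$$T=(K+21)\log N+3\tau M\log N.$$
We will construct frames of cost $O(T)$, and then use them to prove $M=O(T)$.

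Fix an optimal $\ell$ and an optimal choice $\Phi=\Phi(\theta)$ of $\phi$. Put
$$R_v=\{w\in V(\Gamma):\Gamma(w,\theta_x)=F(v,x)\text{ for all }x\in S\setminus\{v\}\}.$$
Then $\theta_v\in R_v$, and $R_u\cap R_v=\emptyset$ whenever $S$ separates $u,v$. Let $B_v=R_v$ if $v$ is identified, and $B_v=R_v\cap\ell^{-1}(\Phi(v))$ otherwise. The sets $B_v$ are pairwise disjoint.

For fixed $S$, the set $B_v$ is determined by $\theta_{S\setminus v}$ and $\Phi$. Give weight $(1-1/N)/(\beta e^{\lambda|B_v|})$ to each vertex of $B_v$, and weight $1/(Nn)$ to every other vertex. By (1), the total weight is at most 1. Since $Nn/\beta\le N^3$, Gibbs' inequality gives
$$\mathsf H(\theta_v\mid\theta_{S\setminus v},\Phi)\le\log\beta+\lambda\,\mathbb E|B_v|+\frac2N+3\log N\cdot\Pr[\theta_v\notin B_v].$$
The event $\theta_v\notin B_v$ requires both that $v$ is unidentified and that $\ell(\theta_v)\ne\Phi(v)$. These two events are independent. Summing over $v$ and averaging over $S$,
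$$\mathbb E_S\sum_v\mathsf H(\theta_v\mid\theta_{S\setminus v},\Phi)\le\log E_j+2+3M\omega(s)\log N.\tag{8}$$

Every set function $b$ satisfies $\frac d{ds}\mathbb E\,b(S_s)=\sum_v\mathbb E[b(S\cup v)-b(S\setminus v)]$. So the left side of (8) is the derivative of $\mathbb E_S\mathsf H(\theta_S\mid\Phi)$. Define
$$g(s)=\mathbb E_S\mathsf H(\theta_S)-s\log E_j.$$
Integrating (8) and using $\mathsf H(\Phi)\le K\log N$ gives $g\le T$. Also $g(0)=0$ and $g(1)\ge-20\log N\ge-T$. The same differentiation rule gives
$$g'(s)=\mathbb E_S\sum_v\mathsf H(\theta_v\mid\theta_{S\setminus v})-\log E_j,$$
$$g''(s)=-\mathbb E_S\sum_{u\ne v}\mathsf I(\theta_u;\theta_v\mid\theta_{S\setminus\{u,v\}}).$$
Thus $g$ is concave and $|g|\le T$, so $-6T\le g'\le3T$ on $[1/3,2/3]$. By the mean value theorem, we may fix $s\in[1/3,2/3]$ with
$$-g'(s)\le6T,\qquad-g''(s)\le27T.\tag{9}$$

**Step 2: a random frame.** Let $\mathcal E$ be the event that $S$ identifies every vertex of $Y$. It fails with probability at most $N^2e^{-\rho/3}\le N^{-3}$.

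Let $\mu_v$ be the conditional law of $\theta_v$ given $S$ and $\theta_{S\setminus v}$. It is supported on $R_v$. Put
$$a_v=|R_v|,\qquad\delta_v=\log a_v-\mathsf H(\mu_v),\qquad\psi(a)=\log(\beta e^{\lambda a}/a).$$
Here $\delta_v$ is the relative entropy of $\mu_v$ with respect to the uniform law on $R_v$. We have the identity
$$\Xi:=\log E_j-\sum_v\mathsf H(\mu_v)=\lambda\Big(n-\sum_va_v\Big)+\sum_v\psi(a_v)+\sum_v\delta_v.$$
On $\mathcal E$, every term on the right is nonnegative. Always $\Xi\ge-N\log(4N)$, and $\mathbb E\Xi\le6T$ by (9). Hence $\mathbb E[1_{\mathcal E}\Xi]\le7T$.

Off $\mathcal E$, let $\mathcal U$ be the empty frame. On $\mathcal E$, set
$$R_v^*=\{w\in R_v:\mu_v(w)\ge1/(4a_v)\},\qquad X=\{v\in Y:a_v\le4m,\ |R_v^*|\ge m/4\},$$
and let $U_v=R_v^*$ for $v\in X$. We now estimate the cost on $\mathcal E$.

By (6), $|R_v\setminus R_v^*|\le4a_v\delta_v$. From $\psi(a)=\lambda(a-m)-\log(a/m)$ we get $\psi(a)\ge1/6$ for $a\le m/2$, and $\psi(a)\ge a/(6m)$ for $a\ge4m$. If $v\notin X$ and $m/2\le a_v\le4m$, then $|R_v^*|<a_v/2$, so $\delta_v\ge1/8$. Thus every $v\in Y\setminus X$ satisfies $1+a_v/m=O(\psi(a_v)+\delta_v)$. It follows that $|Y\setminus X|=O(\Xi)$ and that $O(m\Xi)$ vertices are unlabelled.

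To count wrong pairs, fix $u\ne v$. Let $\nu$ be the conditional law of $(\theta_u,\theta_v)$ given $S$ and $\theta_{S\setminus\{u,v\}}$, with marginals $\nu_u,\nu_v$. Suppose $u,v\in X$. Every $w\in U_u$ has $\mu_u(w)\ge1/(16m)$. By (6), at most $64m\operatorname{KL}(\mu_u\|\nu_u)$ of these vertices have $\nu_u(w)<1/(64m)$, and likewise for $v$. A wrong pair in $U_u\times U_v$ avoiding those vertices has $\nu$-mass zero and $(\nu_u\otimes\nu_v)$-mass at least $(64m)^{-2}$. By (6) again, the number of wrong pairs in $U_u\times U_v$ is at most
$$O(m^2)\big[\operatorname{KL}(\mu_u\|\nu_u)+\operatorname{KL}(\mu_v\|\nu_v)+\operatorname{KL}(\nu\|\nu_u\otimes\nu_v)\big].$$
Given $S$, the third term has expectation $\mathsf I(\theta_u;\theta_v\mid\theta_{S\setminus\{u,v\}})$. The first has the same expectation if $v\in S$ and vanishes otherwise. The second is symmetric. Summing over pairs and using (9), we conclude that
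$$\mathbb E\operatorname{cost}(\mathcal U)=O(T).$$

**Step 3: bounding $M$.** Fix an outcome $\mathcal U^0$ of cost $O(T)$, and extend its labelling arbitrarily to $\ell^0:V(\Gamma)\to V$. For each outcome $\mathcal U$, let $\phi$ be given by Lemma 5 applied to $\mathcal U,\mathcal U^0$. Let $r_v$ be the proportion of $w\in R_v$ with $\ell^0(w)\ne\phi(v)$. On $\mathcal E$,
$$\sum_vr_v\le|Y\setminus X|+4\sum_v\delta_v+\frac4m\sum_{v\in X}|U_v\setminus U^0_{\phi(v)}|.$$
Therefore $\mathbb E[1_{\mathcal E}\sum_v r_v]=O(T)$.

The automorphism $\phi$ may depend on $\theta_v$. To deal with this, let $\sigma(v)$ be the most frequent value of $\ell^0$ on $R_v$, with ties broken by a fixed rule. It depends only on $S$ and $\theta_{S\setminus v}$. By (6) and the inequality $x\le2y+2(\sqrt x-\sqrt y)^2$,
$$\Pr[\ell^0(\theta_v)\ne\sigma(v)\mid S,\theta_{S\setminus v}]\le2r_v+2\delta_v.$$
Moreover, $\sigma(v)\ne\phi(v)$ implies $r_v\ge1/2$. Hence
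$$M\le N\Pr[\mathcal E^c]+\mathbb E\Big[1_{\mathcal E}\sum_v(4r_v+2\delta_v)\Big]=O(T).$$
By (7), this says $M\le O(\log N)+O(M/C)$. For large $C$ we get $M=O(\log N)$, and so $T=O(\log N)$. The frame $\mathcal U^0$ is as required. ∎

## 4. Proof of Theorem 3

Write $J(x)=\operatorname{emb}(H,x)$, and let $\Gamma$ be an extremal graph on $n$ vertices. The hypothesis gives $d\le\log N$, and (3) gives $J(n)\ge E_k$. All $o(1)$ terms below are uniform in $n$ and $d$.

**Step 1: labelling every vertex.** Proposition 6 gives a frame $\mathcal U^0$ of cost $O(\log N)$. Say that $w\in V(\Gamma)$ *fits* $u\in V$ if
$$\sum_v\#\{z\in U^0_v:\Gamma(w,z)\ne F(u,v)\}<\frac{\Delta m}{16K}.$$
By (P1), any two vertices of $F$ are distinguished by at least $\Delta/(2K)$ labels occurring in $\mathcal U^0$. So $w$ fits at most one vertex. Let $\ell(w)$ be that vertex, or an arbitrary vertex if there is none. Put $W_v=\ell^{-1}(v)$, $n_v=|W_v|$ and $P=P(\mathbf n)$. From now on, "wrong" refers to $\ell$. Call a pair of distinct vertices *exceptional* if it is wrong or its labels are equal.

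*Claim. Each exceptional pair lies in the image of at most $N^{-18}E_{k-2}$ embeddings of $H$.*

Suppose $\{w,w'\}$ lies in more. Then for some $x\ne x'$, at least $N^{-20}E_{k-2}$ embeddings send $x$ to $w$ and $x'$ to $w'$. Apply Proposition 6 to their restrictions to $H-\{x,x'\}$. We get a frame $\mathcal U$ of cost $O(\log N)$ in which every $z\in U_v$ satisfies $\Gamma(w,z)=F(x,v)$ and $\Gamma(w',z)=F(x',v)$. By Lemma 5, for some $\phi\in A$, all but $O(m\log N)$ vertices lie in $\bigcup_v(U_v\cap U^0_{\phi(v)})$. As $C$ is large, $w$ fits $\phi(x)$ and $w'$ fits $\phi(x')$. So the pair is not exceptional, which proves the claim.

If the image of $\theta$ contains no exceptional pair, then $\ell\circ\theta$ embeds $H$ in $F$. Lemma 4 and $n/\beta\le4N$ give
$$J(n)\le P+N^{-15}E_k,\qquad\text{so}\qquad P\ge(1-N^{-15})J(n).\tag{10}$$

**Step 2: each part is rarely omitted.** Define
$$q_x=\frac1P\sum_{\phi:\,x\in\phi(D)}Q_\phi,\qquad q=\max_xq_x.$$
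By transitivity, the sum has $d|A|/N$ terms. By (2), (3) and (10),
$$q\le(1-N^{-15})^{-1}\frac{d\kappa^d}N\le1-\frac\varepsilon2.$$
In particular, no part is empty.

Let $W_u$ be a largest part and $W_v$ a smallest, with $u\ne v$. Transfer $\lfloor n_u/2\rfloor$ from $n_u$ to $n_v$. This multiplies each $Q_\phi$ with $v\notin\phi(D)$ by at least $n_u/(4n_v)$. By Lemma 4, the new value of the polynomial is at most $J(n)\le2P$. Hence $n_v\ge\varepsilon n_u/16\ge\varepsilon m/16$.

Now (2) improves to $Q_\phi\le E_ke^{-\varepsilon d/32}$, so
$$q\le2\,\frac{d\kappa^d}N\,e^{-\varepsilon d/32}=o(1).$$
Indeed, the fraction is $o(1)$ if $d\le\frac14\log N$, and the exponential is $o(1)$ otherwise.

**Step 3: $\Gamma$ is a blow-up.** Suppose there are $b>0$ wrong pairs, and correct them all. By the claim, at most $bN^{-18}E_{k-2}$ old embeddings use one of these pairs. All other embeddings survive. In the new graph, each corrected pair lies in at least
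$$\frac{(1-2q)P}{n^2}\ge\frac{E_{k-2}}{64N^2}$$
embeddings, and each embedding contains at most $N^2$ pairs. So we gain at least $bE_{k-2}/(64N^4)$ embeddings, contradicting extremality.

Thus $\Gamma$ is a blow-up. By Lemma 4, its parts are extremal and $J(n)=P+\sum_xJ(n_x)$. By (10), $J(n_u)\le2N^{-15}P$.

**Step 4: balance.** Suppose $r=n_u-n_v\ge2$. Compare $\Gamma$ with a blow-up with extremal parts in which $n_u,n_v$ are replaced by $n_u-1,n_v+1$.

Duplicating a most used vertex, or deleting a least used one, gives the inequalities of [PG]:
$$\frac{k}{x-1}J(x-1)\le J(x)-J(x-1)\le\frac kxJ(x)\qquad(x\ge2).$$
In particular, $J(x)/x$ is nondecreasing. So the net loss inside the parts is at most
$$\frac k{n_u}\big(J(n_u)-J(n_v)\big)\le\frac{rk^2}{n_u^2}J(n_u)=o\Big(\frac{rP}{n_un_v}\Big).$$

The terms $Q_\phi$ containing both factors $n_u,n_v$ gain at least $(1-2q)(r-1)P/(n_un_v)$ in total. Let $A_u$ index the terms containing $n_u$ but not $n_v$, and define $A_v$ symmetrically. By transitivity, $|A_u|=|A_v|$. The net loss from these terms is
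$$L=\sum_{\phi\in A_u}\frac{Q_\phi}{n_u}-\sum_{\phi\in A_v}\frac{Q_\phi}{n_v}.$$
Since $r-1\ge r/2$, extremality forces
$$L\ge\frac{rP}{3n_un_v}.\tag{11}$$

As $L\le qP/n_u$, we obtain $r/n_v\le3q=o(1)$. Thus any two terms $Q_\phi$ differ by a factor of at most $(n_u/n_v)^d=N^{o(1)}$. It follows that $q\le dN^{-1+o(1)}$, so $dq=o(1)$.

For $\phi\in A_u$ and $\phi'\in A_v$, the products $Q_\phi/n_u$ and $Q_{\phi'}/n_v$ each have $k-1$ factors, and they differ in at most $d$ of them. Hence
$$\frac{Q_{\phi'}}{n_v}\ge\Big(\frac{n_v}{n_u}\Big)^d\frac{Q_\phi}{n_u}\ge\Big(1-\frac{dr}{n_u}\Big)\frac{Q_\phi}{n_u}.$$
Pairing $A_u$ with $A_v$ gives $L\le dq\cdot rP/n_u^2$, contradicting (11). ∎

## 5. Random Cayley graphs are admissible

All conclusions of Theorem 1 are invariant under complementation, so assume $p\le1/2$. Throughout this section, $G$ and $p$ are as in Theorem 1. Fix the absolute constants
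$$\zeta=10^{-5},\qquad t=10^{13},\qquad\eta=4^{-t},\qquad\gamma=\eta^3,\qquad K=1/\gamma.$$
Take $C=C(K)$ from Theorem 3, and then take $C_0$ sufficiently large.

### 5.1 Colour-preserving maps

**Lemma 7.** An element $g\ne1$ has at most $3N/4$ square roots. There are at most $N^6$ colour-preserving permutations of $G$.

*Proof.* Let $R$ be the set of square roots of $g$, and fix $x\in R$. If $y,xy\in R$, then $yxy=x$, so $yxy^{-1}=xg^{-1}\ne x$. All such $y$ lie in one coset of the centraliser of $x$, which is then a proper subgroup. Hence $2|R|-N\le N/2$.

For $u\ne v$, the pairs $\{x,u\},\{x,v\}$ have the same colour only if $(u^{-1}x)^2=u^{-1}v$. By a union bound, some list of $s=\lceil7\log N\rceil$ points therefore distinguishes all pairs $u,v$ by colour. A colour-preserving permutation is determined by its values on this list. There are at most $N2^{s-1}\le N^6$ choices for these values. ∎

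**Lemma 8.** Suppose a permutation $f$ of $G$ changes the colours of at most $\zeta^2N^2$ ordered pairs. Then $f$ agrees with a colour-preserving permutation outside a set of at most $N/1000$ points. For abelian $G$, that permutation can be taken to be $x\mapsto\pm x+g$.

*Proof.* Put $h(x)=f(x)x^{-1}$. Call $(x,y)$ *good* if $x=y$ or its colour is preserved, and *bad* otherwise. A pair is good exactly when
$$h(x)=h(y)\quad\text{or}\quad h(x)^{-1}h(y)=(xy^{-1})^2.\tag{12}$$
Call $x$ *typical* if it has at most $\zeta N$ bad partners. All but at most $\zeta N$ points are typical. Let $Z$ be the subgroup of central elements whose square is 1.

*Case 1: $G$ is abelian.* In additive notation, a pair is good exactly when it lies in a fibre of $f-\mathrm{id}$ or of $f+\mathrm{id}$. The two fibres $B,B'$ through a typical point cover all but at most $\zeta N$ points. Every pair in $(B\setminus B')\times(B'\setminus B)$ is bad, so one of these two sets has size at most $\zeta N$. Hence $B$ or $B'$ has size at least $(1-2\zeta)N$, as required.

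*Case 2: $|Z|>2\zeta N$.* By (12), a good pair within a coset of $Z$ has equal $h$-values. Two typical points in a coset have a common good partner in that coset. So $h$ agrees on typical points with a function $h^*$ that is constant on cosets of $Z$. Any two cosets contain a good pair of typical points, and $(xy^{-1})^2$ depends only on the cosets of $x,y$. Thus $h^*$ satisfies (12) everywhere, and $x\mapsto h^*(x)x$ is the required map.

*Case 3: $G$ is non-abelian and $|Z|\le2\zeta N$.* Suppose $x,y,z$ are pairwise good and have distinct $h$-values. Then $a=xy^{-1}$ and $b=yz^{-1}$ satisfy $a^2b^2=(ab)^2$, so they commute. At most $5/8$ of the ordered pairs in a finite non-abelian group commute [G]. Taking $x,y,z$ at random, we see that some fibre $h^{-1}(c_1)$ has density at least $1/8-\zeta^2>1/9$.

If this fibre has density at least $0.999$, a left translation works. Assume it does not. For typical $y$ outside the fibre, (12) shows that $c_1^{-1}h(y)$ has at least $N/10$ square roots. So at most ten other fibres contain typical points, and one of them has density at least $(10^{-3}-\zeta)/10>3\zeta$. One of the two fibres found, say $R$, satisfies $3\zeta N<|R|\le N/2$. Composing $f$ with left translations on both sides, we may assume that $1\in R$ is typical and that $h=1$ on $R$.

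Let $x\in R\setminus Z$ be typical; such points exist. If $y\notin R$ is good with both $1$ and $x$, then $y^{-2}=h(y)=(xy^{-1})^2$, so $yxy^{-1}=x^{-1}$. Thus
$$I(x)=\{y:yxy^{-1}=x^{-1}\}$$
contains all but at most $2\zeta N$ elements of $G\setminus R$. It is a coset of the centraliser of $x$, it has more than $N/3$ elements, and it is not $G$ because $x\notin Z$. So the centraliser has index two, and its other coset $B=G\setminus I(x)$ satisfies $|B\triangle R|\le4\zeta N$. Distinct cosets of index-two subgroups differ in at least $N/2$ points, so $B$ does not depend on $x$.

Consequently, more than half of the elements $x\in B$ satisfy $I(x)=G\setminus B$. For these, $x\notin I(x)$, so $x^2\ne1$ and $1\in B$. Hence $B$ is the centraliser of each of them. These elements generate $B$, so $B$ is abelian and every $y\notin B$ inverts all of $B$ by conjugation. Thus all elements outside $B$ have the same square $c$, and $c=c^{-1}$. The function $h^*$ equal to $1$ on $B$ and to $c$ elsewhere satisfies (12). It agrees with $h$ outside at most $5\zeta N$ points. ∎

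### 5.2 Expansion and separation

**Lemma 9.** Whp $\Delta=|\Lambda|=(1+o(1))pN$, and the following holds. If $x$ is uniform in $G$ and $y$ is obtained from $x$ by a fixed positive number of random-walk steps in $F$, then all sets $B,B'$ of densities $b,b'$ satisfy
$$\big|\Pr[x\in B,\ y\in B']-bb'\big|\le\gamma\sqrt{bb'}.\tag{13}$$

*Proof.* The degree estimate follows from Chebyshev's inequality. The rest is a version of the Alon–Roichman theorem.

The matrix Bernstein inequality [T] states the following. If $X_i$ are independent, mean-zero, symmetric $N\times N$ matrices with $\|X_i\|\le R$ and $\|\sum\mathbb EX_i^2\|\le v$, then
$$\Pr\Big[\Big\|\sum X_i\Big\|\ge u\Big]\le2N\exp\Big(-\frac{u^2/2}{v+Ru/3}\Big).$$
Apply this to the centred contributions of the colours to the adjacency matrix, with $R=2$, $v=4pN$ and $u=\gamma pN/2$. Whp the adjacency matrix has norm at most $\gamma\Delta$ on vectors with sum zero. This implies (13). ∎

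In particular,
$$F[B]\text{ has average degree at most }(|B|/N+\gamma)\Delta.\tag{14}$$

**Lemma 10.** Whp, (P1) holds with $100$ in place of $K$, and (P3) holds.

*Proof.* By translation, it suffices to check (P1) for $u=1$ and $v=g\ne1$. By Lemma 7, for at least $N/4-2$ elements $a\notin\{1,g\}$, the elements $a$ and $g^{-1}a$ have different colours. Each such pair of colours meets at most six others, so we can select $N/29$ disjoint pairs. The corresponding events "$a\in\Lambda$ and $g^{-1}a\notin\Lambda$" are independent, each with probability at least $p/2$. Chernoff's inequality and a union bound show that whp, for every $g$, at least $pN/90\ge\Delta/100$ of them occur.

Now let $d\le2\log N$. Suppose $B$ is a module of $H$ with $2\le|B|<k$, and put $B'=V(H)\setminus B$. By (P1), every vertex of $B$ has at least $\Delta/100-d\ge\Delta/200$ neighbours in $B$. By (14), $|B|\ge N/1000$.

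For a vertex of $B'$, either all its neighbours or all its non-neighbours avoid $B$. Hence $|B'|\ge3$. Split $B'$ according to adjacency to $B$, and let $B''$ be the larger class. By (P1), each vertex of $B''$ has at least $\Delta/200$ neighbours in $B'$. Applying (14) to $B'$ gives $|B''|\ge N/1000$. By (13), the edge density between $B$ and $B''$ is $(1\pm1000\gamma)\Delta/N$. This is strictly between 0 and 1, a contradiction. ∎

### 5.3 Rigidity

We first record a union bound for abelian $G$. Call a set of ordered pairs a *matching* if its first coordinates are distinct and its second coordinates are distinct. Let $\mathcal R$ be a fixed set of at most $tN$ pairs $(a,b)$ with $b\ne\pm a$. Within a matching, each pair shares a colour with at most six others. So a matching of size $7s$ in $\mathcal R\cap\Lambda^2$ contains $s$ pairs with $2s$ distinct colours. Therefore
$$\Pr[\mathcal R\cap\Lambda^2\text{ contains a matching of size }7s]\le(etNp^2/s)^s.\tag{15}$$

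**Lemma 11.** Whp the following holds. If a permutation $f$ of $G$ restricts to an embedding $F[X]\to F$ with $|X|\ge(1-\gamma)N$, then $f$ changes the colours of at most $\zeta^2N^2$ ordered pairs.

*Proof for $p\ge C_0(\log N)/\sqrt N$.* A counterexample changes the colours of at least $\zeta^2N^2/4$ unordered pairs inside $X$. Each changed pair has two colours, its own and that of its image. Choose $S\subseteq X$ by keeping vertices independently with probability $s=1/(3\sqrt N)$. Call a changed pair in $S$ *isolated* if neither of its two colours occurs on another pair of $S$ or on the image of another pair of $S$.

The pairs that could obstruct isolation of a given pair form a graph of maximum degree at most 8. Conditioned on the given pair lying in $S$, an obstruction appears with probability at most $4Ns^2+16s\le1/2$. So the expected number of isolated pairs is at least $\zeta^2N/72$. There are never more than $N$ of them, and $|S|\le\sqrt N$ with probability $1-o(1)$. Hence some $S$ of size at most $\sqrt N$ has at least $\zeta^2N/100$ isolated pairs.

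Isolation does not depend on $\Lambda$. A fixed partial map with this many isolated pairs is an embedding with probability at most
$$(1-2p(1-p))^{\zeta^2N/100}\le e^{-\zeta^2pN/100}.$$
There are at most $(N^2+1)^{\sqrt N}$ partial maps to consider. A union bound finishes this case.

*Proof for abelian $G$ and $p\le N^{-1/3}$.* This covers all remaining cases. We use additive notation. Let $G_0=2G$ if $|2G|\le t$, and $G_0=\{0\}$ otherwise. Let $\pi:G\to G/G_0$ be the quotient map. Whp:

* **(S1)** Any $2^t$ vertices span edges of at most $4\cdot2^t$ colours.
* **(S2)** For each $g\ne0$, at most $\gamma\Delta$ elements $a\in\Lambda$ satisfy $a+g\in\Lambda\setminus\{-a\}$.
* **(S3)** For each homomorphism $\sigma:G\to G/G_0$, every matching of pairs $(a,b)\in\Lambda^2$ with $\pi(b)=\sigma(a)\ne\pm\pi(a)$ has size at most $\gamma\Delta$.

Indeed, (S1) fails with probability $O((Np^4)^{2^t})=o(1)$. For (S2) and (S3), apply (15) with $s=\lfloor\gamma pN/8\rfloor$. Each failure probability is at most $N^{-s/4}$. There are at most $N$ choices of $g$ and at most $N^{\log_2N}$ choices of $\sigma$, so the union bound succeeds for large $C_0$.

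Fix $\Lambda$ with these properties and (13), and fix $f,X$. Below, $x,y\in G$ and $a,b\in\Lambda$ are independent and uniform. Applying (13) to fibres and to cosets gives
$$\big|\Pr[u(x)=u(x+a)]-\Pr[u(x)=u(y)]\big|\le\gamma\tag{16}$$
for every function $u$ on $G$, and
$$\big|\Pr[a\in B]-|B|/N\big|\le\gamma\tag{17}$$
for every coset $B$ of a subgroup. Write $\partial_gf(x)=f(x+g)-f(x)$. For fixed $x$, this is injective in $g$.

**Step 1: few image colours in each direction.** Let $L_a$ be the union of the colours taken by $\partial_af$ on at least $\eta N$ points. Then $|L_a|\le2/\eta$. We claim that
$$\Pr[\partial_af(x)\notin L_a]\le9/t.\tag{18}$$

Choose independent uniform $a_1,\dots,a_t\in\Lambda$, and consider the cube with vertices $x_I=x+\sum_{i\in I}a_i$. Its $t2^{t-1}$ formal edges are the pairs $(I,i)$ with $i\notin I$. Call $(I,i)$ *rare* if both its endpoints lie in $X$ and $\partial_{a_i}f(x_I)\notin L_{a_i}$. All edges are rare with the same probability $\alpha$. We bound the probability that a given edge is rare and has the same image colour as a given second edge.

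* Suppose the edges are $(I,i)$ and $(I',i)$. Condition on $a_i$. Then $x_I,x_{I'}$ are the endpoints of a random walk of positive length with uniform start. Summing (13) over the colour classes of $\partial_{a_i}f$ of density below $\eta$ gives the bound $\eta+\gamma$.
* Suppose the directions are $i\ne j$. Choose endpoints $z,z'$ of the two edges that agree in cube coordinates $i$ and $j$. The point $z$ is independent of $(a_1,\dots,a_t)$. Conditioning on $z$ and on all $a_l$ with $l\ne j$ fixes the first edge and $z'$, while $a_j$ remains uniform. Injectivity gives the bound $2/\Delta$.

By (S1), at most $4\cdot2^t$ rare edges have an image colour shared with no other edge. Taking expectations,
$$\alpha\le8/t+t2^{t-1}(\eta+\gamma+2/\Delta).$$
Adding $2\gamma$ for endpoints outside $X$ proves (18).

**Step 2: parallelograms are preserved modulo $G_0$.** Put
$$g=\partial_af(x+b)-\partial_af(x)=\partial_bf(x+a)-\partial_bf(x).$$
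With probability at least $1-18/t-4\gamma$, all four corners lie in $X$ and $g\in L_a-L_a$. In that case, both $c=\partial_bf(x)$ and $c+g$ belong to $\Lambda$. Given $x,a$, the value $c$ is injective in $b$. Applying (S2) to the at most $4/\eta^2$ nonzero elements of $L_a-L_a$ gives
$$\Pr\big[g\notin\{0,-2\partial_bf(x)\}\big]\le19/t.$$
The same holds with $a$ and $b$ interchanged.

If $G_0=2G$, this already shows $\Pr[g\notin G_0]\le19/t$. Otherwise, outside the two exceptional events, $g\ne0$ forces $2\partial_af(x)=2\partial_bf(x)$. The subgroup $\{z:2z=0\}$ has index greater than $t$, so by (17) and injectivity this has probability at most $1/t+3\gamma$. In both cases,
$$\Pr[g\notin G_0]\le40/t.$$

**Step 3: $\bar f=\pi\circ f$ is nearly affine.** Step 2 and (16) give $\Pr[\partial_a\bar f(x)\ne\partial_a\bar f(y)]\le41/t$. Hence, for every fixed $z\in G$,
$$\Pr[\partial_z\bar f(x+a)\ne\partial_z\bar f(x)]=\Pr[\partial_a\bar f(x+z)\ne\partial_a\bar f(x)]\le82/t.$$
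By (16), $\partial_z\bar f$ takes one value $\sigma(z)$ on a set of density at least $1-83/t$. Since $3\cdot83<t$, the identity
$$\partial_{z+z'}\bar f(x)=\partial_z\bar f(x)+\partial_{z'}\bar f(x+z)$$
shows that $\sigma$ is a homomorphism.

By averaging, there is $x_0$ such that at least $0.9\Delta$ elements $a\in\Lambda$ satisfy both $\partial_af(x_0)\in\Lambda$ and $\pi(\partial_af(x_0))=\sigma(a)$. The pairs $(a,\partial_af(x_0))$ form a matching. By (S3), at least $(0.9-\gamma)\Delta$ elements of $\Lambda$ lie in
$$\ker(\sigma-\pi)\cup\ker(\sigma+\pi).$$
By (17) and inclusion–exclusion, this union has density at least $0.9-4\gamma$. A union of two proper subgroups has density at most $3/4$. Therefore $\sigma=\pm\pi$.

**Step 4: conclusion.** By averaging, $\bar f$ agrees with $\sigma$ plus a constant outside at most $83N/t$ points. Composing $f$ with a map $z\mapsto\pm z+g$, we may assume that $f(x)-x\in G_0$ outside these points.

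With probability at least $1-166/t-2\gamma$, we then have $\partial_af(x)\in\Lambda\cap(a+G_0)$. Applying (S2) to the nonzero elements of $G_0$ gives
$$\Pr[\partial_af(x)=\pm a]\ge1-167/t.$$
This event says that $x$ and $x+a$ agree under $f-\mathrm{id}$ or under $f+\mathrm{id}$. Apply (16) to these two functions and to the pair of them, and use inclusion–exclusion. We obtain
$$\Pr[f(x)-f(y)=\pm(x-y)]\ge1-168/t\ge1-\zeta^2.\qquad∎$$

**Proposition 12.** Whp, $F$ is $(K,C)$-admissible and $A$ is as described in Theorem 1.

*Proof.* Left translations make $F$ vertex-transitive. Lemmas 9 and 10 give the degree bound, (P1) and (P3).

For (P2), let $f:F[X]\to F$ be an embedding. The agreement condition is trivial if $|X|<(1-\gamma)N$, because $K=1/\gamma$. Otherwise, extend $f$ to a permutation and apply Lemmas 11 and 8. We get a colour-preserving $\phi$ for which $B=\{x\in X:f(x)\ne\phi(x)\}$ has size at most $N/1000$.

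For $x\in B$, every neighbour of $x$ in $X\setminus B$ is also adjacent to $\phi^{-1}f(x)\ne x$. By Lemma 10, $x$ therefore has at least $\Delta/100$ neighbours in $B\cup(V\setminus X)$. By (14),
$$|B|/100\le(10^{-3}+\gamma)|B|+(N-|X|).$$
Thus $|B|\le200(N-|X|)$. Taking $X=V$ identifies $A$, and Lemma 7 gives $|A|\le N^6$.

Condition (P4) is immediate if $p\ge(\log N)^3/N$. Otherwise $G$ is abelian. Apply (15) with $s=2$ and take a union bound over $g\ne0$. Whp, for each such $g$, at most 13 elements $a\in\Lambda$ satisfy $a+g\in\Lambda\setminus\{-a\}$. A common neighbour $a$ of three distinct vertices $0,-g,-g'$ cannot satisfy both $a+g=-a$ and $a+g'=-a$. So any three vertices have at most 26 common neighbours. ∎

## 6. Proofs of the main theorems

**Proof of Theorem 1.** Combine Proposition 12 with Theorem 3. Since $\kappa\le4$ for all $m\ge1$, part (a) follows by induction on $n$.

For (b), if $n\ge N^2$, then $\kappa^d\le e^{d(1+1/N)}=(1+o(1))e^d$. So Theorem 3 applies with $\varepsilon/2$. For $m\ge N$, Lemma 4 gives
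$$\operatorname{emb}(H,Nm)=|A|m^k+N\operatorname{emb}(H,m).$$
Dividing by $m^k$ and letting $m\to\infty$ gives $(N^k-N)\operatorname{emb}(H)=|A|$. ∎

**Proof of Theorem 2(1).** The orbit of the set $D$ under $A$ has size at most $w$. For abelian $G$, this holds because $|A|\le2N$. For a subgroup $D$, it holds because colour-preserving maps send $D$ to left cosets of $D$. Hence $|\operatorname{Aut}H|\ge|A|/w$. Either hypothesis on $d$ forces $d\to\infty$.

Suppose $4^d\ge(1+\varepsilon)w$. Doubling every vertex of $H$ gives a graph on $2k$ vertices with at least $2^k|A|/w$ embeddings. In a balanced blow-up of $F$ on $2k$ vertices, a set $B$ of $2d$ parts have size one, and all others have size two. At most $2d^2|A|/N$ automorphisms satisfy $\phi(D)\cap B\ne\emptyset$. By Lemma 4, the number of embeddings in this blow-up is
$$\sum_{\phi\in A}2^{k-2d+|\phi(D)\cap B|}\le2^k|A|\Big(4^{-d}+\frac{2d^2}{2^dN}\Big)\le\frac{2^k|A|}w\Big(\frac1{1+\varepsilon}+\frac{4d^2}{2^d}\Big).$$
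The last bracket is less than 1 for large $N$, so no balanced blow-up is extremal.

Suppose $e^d\ge(1+\varepsilon)w$. Balanced blow-ups of $H$ give
$$\operatorname{emb}(H)\ge\frac{|A|}{wk^k}=(1+o(1))\frac{e^d}w\cdot\frac{|A|}{N^k-N}>\frac{|A|}{N^k-N}.\qquad∎$$

**Proof of Theorem 2(2).** Whp, $r/3\le|\Lambda|\le2r/3$ and $\Lambda$ is linearly independent. Then $F$ consists of $c\ge2$ disjoint copies of a hypercube $Q$ with $q\ge8$ vertices. As $F$ is triangle-free and no two vertices have the same neighbourhood, every module with at least two vertices is a union of components.

Let $\Gamma$ be the unique balanced iterated blow-up on $N^2$ vertices, and fix a part $W$. An induced copy of $F$ meets $W$ either in at most one vertex or in $i\ge1$ of its components. The number of copies of the first kind does not depend on $\Gamma[W]$.

Let $\alpha_i$ count induced copies of $(c-i)Q$ among the vertices outside $W$ that have no edges to $W$. These vertices include $c-1$ whole components of $\Gamma$, each containing at least $N^q$ copies of $Q$. Thus $\alpha_1>0$. For $i\ge2$, every copy of $(c-i)Q$ misses one of these components. Double counting gives $N^q\alpha_i\le c\alpha_{i-1}$, and hence $\alpha_i\le\alpha_{i-1}/c$. The number of copies of the second kind is therefore
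$$\sum_{i\ge1}\binom ci\alpha_i\le c\alpha_1\sum_{i\ge1}\frac1{i!}<2c\alpha_1.$$
Replacing $\Gamma[W]$ by a balanced blow-up of $Q$ raises this number to at least $c^q\alpha_1>2c\alpha_1$. So $\Gamma$ is not extremal. ∎

## References

* **[FSW]** J. Fox, L. Sauermann and F. Wei, *On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices*, arXiv (2019); Random Structures & Algorithms 59 (2021).
* **[G]** W. H. Gustafson, *What is the probability that two group elements commute?*, Amer. Math. Monthly 80 (1973).
* **[PG]** N. Pippenger and M. C. Golumbic, *The inducibility of graphs*, J. Combin. Theory Ser. B 19 (1975).
* **[T]** J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
* **[Y]** R. Yuster, *On the exact maximum induced density of almost all graphs and their inducibility*, J. Combin. Theory Ser. B 136 (2019).
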